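# Characterizing Frege and Extended Frege Proofs by Matrix Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the size of a propositional proof be read off from the rank of a matrix? Li, Tzameret and Wang converted Frege proofs into small non-commutative formulas computing certificates in the Ideal Proof System (IPS). Over $GF(2)$ they proved a quasi-polynomial converse, which Liu recently made polynomial over every fixed finite field. We strengthen both directions and extend the characterization beyond Frege.

- A Frege proof yields a certificate of polynomial degree whose partial-derivative matrices all have rank at most **two**. This holds over every field with at least four elements, after one unit clause is added.
- A non-commutative formula certificate over $\mathbb Q$ with $s$ gates and **arbitrary rational constants** yields a Frege proof of size $s^{O(\log^* s)}$.
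- Over $\mathbb Q$ and over every fixed finite field, **Extended Frege** proof size is polynomially equivalent to the least rank of a coefficient matrix of a bracketed certificate.
- Over every fixed finite field, non-commutative circuit certificates are polynomially equivalent to the full commutative IPS.

All results are unconditional.

## 1 Introduction

### 1.1 Propositional proofs and algebraic certificates

No super-polynomial lower bound is known for Frege proofs, whose lines are Boolean formulas. The same is true of Extended Frege (EF) proofs, which may also introduce abbreviations. One approach to these problems is to regard a whole proof as a single polynomial, as in the IPS of Grochow and Pitassi [GP14]. Li, Tzameret and Wang [LTW18] introduced the following version.

Let $\phi$ be a CNF in $x_1,\dots,x_n$. Its *axioms* $q_1,\dots,q_m$ are these non-commutative polynomials:

- for each clause, the product over its literals, with factor $1-x_i$ for $x_i$ and factor $x_i$ for $\neg x_i$;
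- the Boolean axioms $x_i(1-x_i)$;
- the commutators $[x_i,x_j]=x_ix_j-x_jx_i$.

**Definition 1.1** ([LTW18]). A *certificate* for $\phi$ over a field $\mathbb F$ is a polynomial $F\in\mathbb F\langle\bar x,\bar y\rangle$ with $F(\bar x,\bar0)=0$ and $F(\bar x,\bar q)=1$. The variables $y_1,\dots,y_m$ are called *placeholders*.

The main theorem of [LTW18] has two halves. A Frege refutation of size $s$ gives a certificate of formula size $\mathrm{poly}(s)$ over $\mathbb Q$ or $\mathbb Z_p$. Over $GF(2)$, a certificate of formula size $s$ gives a Frege refutation of size $s^{O(\log s)}$. Liu [Liu26] improved the second half to $s^{O(\log|\mathbb F|)}$ for each fixed finite field.

These results connect proofs to Nisan's rank method [Nis91]. For $i,j\ge0$, let $M_{i,j}(F)$ be the matrix whose $(u,v)$ entry, for words of lengths $i$ and $j$, is the coefficient of $uv$ in $F$. We call the largest rank of these matrices the *Nisan rank* of $F$. A super-polynomial lower bound on the Nisan rank of all certificates implies a Frege lower bound.

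We address three questions. How large a rank must actually be proved? Does the converse simulation hold over $\mathbb Q$? Does the characterization extend beyond Frege?

### 1.2 Overview of results and proofs

Throughout, the parameters $s$ and $r$ are at least $|\phi|$. As in [LTW18], arithmetic size counts gates, however large the constants are. The letters $a,b$ denote fresh variables.

#### Frege

**Theorem 1.2 (First main theorem).**

1. *Let $|\mathbb F|\ge4$. If $\phi$ has a Frege refutation of size $s$, then $\phi\wedge a$ has a certificate over $\mathbb F$ of degree $\mathrm{poly}(s)$ and Nisan rank at most $2$. Over $GF(2)$ and $GF(3)$ the same holds with rank $3$.*
2. *If $\phi$ has a certificate over $\mathbb Q$ of formula size $s$, then it has a Frege refutation of size $s^{O(\log^*s)}$. The same bound holds over $\mathbb Z_p$, uniformly for all primes $p<2^s$.*

If the Nisan rank is $k$, each homogeneous part has an algebraic branching program of width $k$ [Nis91]. For constant $k$, divide and conquer turns this into a formula of size polynomial in the degree and the number of variables. Part 1 and Liu's theorem therefore give an exact characterization.

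**Corollary 1.3.** *Fix a finite field with at least four elements. The Frege refutation size of $\phi$ is polynomially equivalent to the least degree of a certificate for $\phi\wedge a$ of Nisan rank at most two.*

Thus a Frege lower bound follows from showing that all certificates of polynomial degree have rank at least three.

To prove part 1, we represent proof lines by products of $2\times2$ matrices and verify the representation from the axioms. To prove part 2, we replace the rational constants by residues modulo a prime of polynomially many bits, and then formalize Jung's evaluation of arithmetic circuits [Jun85]. The replacement requires an argument, because the denominators may be divisible by every prime of that length.

#### Extended Frege

Let $y_a,y_b$ be the placeholders for the axioms $1-a$ and $1-b$ of $\phi\wedge a\wedge b$. Read $a$ and $y_a$ as opening brackets and $b$ as a closing bracket. All other letters are *neutral*. A word is *well nested* if its brackets match, and a polynomial is well nested if all its monomials are.

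**Definition 1.4.** A *bracketed certificate* for $\phi$ is a well nested certificate for $\phi\wedge a\wedge b$ in which every monomial has exactly one occurrence of a placeholder. That placeholder must be $y_a$, $y_b$, or the placeholder of an axiom of $\phi$.

The *nested rank* of $F$ is the rank of the following matrix. Rows are indexed by well nested words $v$, columns by pairs of words $(u,w)$, and the entry is the coefficient of $uvw$ in $F$.

**Theorem 1.5 (Second main theorem).** *Let $\mathbb F$ be $\mathbb Q$ or a fixed finite field. If $\phi$ has an EF refutation of size $s$, then it has a bracketed certificate of nested rank $\mathrm{poly}(s)$. Conversely, if it has a bracketed certificate of nested rank at most $r$, then it has an EF refutation of size $\mathrm{poly}(r)$.*

No bound is imposed on the degree or the coefficients. Explicit exponential lower bounds on nested rank are easy to obtain. For a polynomial without brackets the matrix contains every $M_{i,j}$, so Nisan's bounds for the permanent and determinant apply.

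The brackets record where each abbreviation begins and ends. This allows a certificate to reuse subcomputations, while its correctness can still be proved by linear algebra. With unrestricted circuits one obtains all of IPS.

**Theorem 1.6.** *Over every fixed finite field, certificates computed by non-commutative circuits and refutations in commutative circuit IPS polynomially simulate each other.*

### 1.3 Comparison with previous work

The closest results are [LTW18] and [Liu26]. For rational constants of polynomial bit length, reducing modulo a small prime and following Liu's argument gives a quasi-polynomial simulation. Theorem 1.2 lowers the exponent to $O(\log^*s)$ and removes the restriction on constants. The products $R_v$ in Section 4.1 are the continuations used by Liu.

Section 3 uses Barrington's commutator construction [Bar89]. Width three is also accessible through the algebraic construction of Ben-Or and Cleve [BC92]. That construction has no analogue for a single program of width two [AW16].

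Visible brackets come from automata theory [AM04]. Lemma 5.1 adapts the rank theorem for tree series [BL83], which was applied to non-associative circuits in [FLOS21]. Lemma 4.2 turns identity tests of the kind given in [RS05, ADMR17] into derivations.

Koiran [Koi96] and Bürgisser [Bür00] pass from complex solutions to solutions modulo small primes under the Generalized Riemann Hypothesis. For rational solutions we avoid this hypothesis. We compare a variety with its Galois conjugates through Hilbert functions, a technique of Amoroso and Viada [AV12].

## 2 Preliminaries

### 2.1 Frege proofs

We use the connectives $\neg,\wedge,\vee,0,1$. A refutation derives $0$ from the clauses, written as balanced disjunctions. We use two standard facts.

**Balancing.** A Frege refutation of size $s$ can be converted into one of size $\mathrm{poly}(s)$ whose lines have depth $O(\log s)$ (see [Kra95, §4.4]).

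**Arithmetic.** Iterated addition, multiplication, comparison and division with remainder, on inputs of $B$ bits, have formulas of depth $O(\log B)$. Their defining properties and the ordered-ring laws have Frege proofs of size $\mathrm{poly}(B)$ [CN10, Jeř22].

### 2.2 Algebraic models

**Fact 2.1.** *Let $R$ be a non-commutative polynomial of degree $d\ge1$ with $M$ monomials that vanishes on all $0$-$1$ points. Then $R$ is a linear combination of $O(Md^2)$ terms $uqv$, where $u,v$ are words of length at most $d$ and $q$ is a Boolean or commutator axiom.*

To see this, use the axioms to sort each monomial and remove repetitions. What remains is multilinear and vanishes on the cube, so it is zero.

**Definition 2.2.** A *nested circuit* is a sequence of gates of the forms
$$1,\qquad \alpha g+\beta h,\qquad \sigma g,\qquad o\,g\,b\,h.$$
Here $g,h$ are earlier gates, $\alpha,\beta\in\mathbb F$, the letter $\sigma$ is neutral, and $o$ is an opening bracket.

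Every non-empty well nested word has exactly one expression as $\sigma v$ or $o\,v\,b\,v'$ with $v,v'$ well nested. We call this property *unique decomposition*.

## 3 Certificates of rank two polynomially simulate Frege

Let $k=2$ if $|\mathbb F|\ge4$, and let $k=3$ otherwise. An *atom of length $L$* is a polynomial $u^TM_1\cdots M_Lv$, where $u,v\in\mathbb F^k$ and the $M_i$ are $k\times k$ matrices of affine forms in $\bar x$. A product of atoms is an atom, and the lengths add, since the constant matrix between them can be absorbed into a neighbor.

**Proposition 3.1.** *If $\phi$ has a Frege refutation of size $s$, then*
$$1=\sum_{t=1}^N A_t\,q_{j_t}\,B_t,$$
*where $N\le\mathrm{poly}(s)$ and all $A_t,B_t$ are atoms of length $\mathrm{poly}(s)$.*

*Proof of Theorem 1.2(1).* The linear form $\zeta=a+y_a$ becomes $1$ when the axioms are substituted. In the matrices of $A_ty_{j_t}B_t$, replace each affine form $c+\sum c_ix_i$ by $c\zeta+\sum c_ix_i$. This makes each term homogeneous. Multiply the terms by powers of $\zeta$ so that their degrees are distinct and polynomially bounded, and let $F$ be their sum.

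Every term has a factor $y_{j_t}$, so $F$ vanishes at $\bar y=\bar0$. Substituting the axioms gives $1$. Each homogeneous part of $F$ has the form $u^TM_1\cdots M_dv$, with $k\times k$ matrices of homogeneous linear forms. Hence every $M_{i,j}(F)$ factors through $\mathbb F^k$. ∎

It remains to prove the proposition. Write $f\equiv g$ if $f-g$ is a sum of terms $AqB$, with $A,B$ atoms and $q$ an axiom. We keep track of the number of terms and of their lengths.

**Lemma 3.2.** *Atoms $f,g$ of length at most $L$ satisfy $fg\equiv gf$, with $O(n^2L^2)$ terms of length $O(L)$.*

*Proof.* If $g=u^TM_1\cdots M_Lv$, then
$$[f,g]=\sum_i u^TM_1\cdots M_{i-1}(fM_i-M_if)M_{i+1}\cdots M_Lv.$$
Expanding the middle matrix entry by entry gives $O(nL)$ terms $A[f,x_j]B$. Now apply the same identity to each $[x_j,f]$. ∎

Put $U(t)=I+tE_{1k}$, where the $E_{ij}$ are the matrix units.

**Lemma 3.3.** *For each connective $\circ$ there is a fixed product $\omega_\circ(X,Y)$ of constant matrices and copies of $X,Y$ such that*
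$$\omega_\circ(U(\alpha),U(\beta))=U(\alpha\circ\beta)\qquad(\alpha,\beta\in\{0,1\}).$$
*For negation there is only one argument.*

*Proof.* For $c\ne0$ and $i\ne j$, the matrix $I+ctE_{ij}$ is a conjugate of $U(t)$ by a constant matrix. We may therefore use all these matrices. Negation is $U(1)U(-\alpha)$, and by De Morgan's law it remains to treat conjunction.

For $k=3$, take the group commutator of $I+\alpha E_{12}$ and $I+\beta E_{23}$.

For $k=2$, choose $\theta\notin\{0,1,-1\}$ and put $c=\theta+\theta^{-1}-2\ne0$. The matrix $U(1)(I+cE_{21})$ has determinant $1$ and trace $\theta+\theta^{-1}$, so it has the distinct eigenvalues $\theta,\theta^{-1}$. For a suitable constant $S$, therefore,
$$D(\alpha):=S\,U(\alpha)(I+c\alpha E_{21})S^{-1}=\mathrm{diag}(\theta,\theta^{-1})^\alpha\qquad(\alpha=0,1).$$
The inverse of $D(\alpha)$ is also a product of permitted matrices. With $\gamma=(\theta^2-1)^{-1}$ we get
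$$D(\alpha)\,U(\gamma\beta)\,D(\alpha)^{-1}\,U(-\gamma\beta)=U(\alpha\beta).\qquad∎$$

*Proof of Proposition 3.1.* Balance the refutation, and set to $0$ any variable that does not occur in $\phi$. Define
$$P_{x_i}=U(x_i),\quad P_0=I,\quad P_1=U(1),\quad P_{B\circ C}=\omega_\circ(P_B,P_C).$$
Let $f_A$ be the $(1,k)$ entry of $P_A$. For every subformula $A$ in the refutation, this is an atom of polynomial length. Let $\tau_\neg=1-u$, $\tau_\wedge=uv$ and $\tau_\vee=1-(1-u)(1-v)$.

We prove by induction on depth that
$$P_A\equiv U(f_A)\ \text{entrywise},\qquad f_A^2\equiv f_A,\qquad f_{B\circ C}\equiv\tau_\circ(f_B,f_C).\tag{1}$$
Variables and constants are immediate. For $A=B\circ C$ we have
$$P_A=\omega_\circ(P_B,P_C)\equiv\omega_\circ(U(f_B),U(f_C))\equiv U(\tau_\circ(f_B,f_C)).$$
The first congruence replaces one factor at a time. For the second, apply Fact 2.1 to the entries of $\omega_\circ(U(u),U(v))-U(\tau_\circ(u,v))$. Then substitute $f_B,f_C$, and use their idempotence and Lemma 3.2. This gives the first and third assertions of (1). The second follows in the same way from $\tau_\circ^2-\tau_\circ$.

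Each step uses a constant number of earlier congruences and instances of Lemma 3.2, multiplied on both sides by atoms of a fixed polynomial length. At depth $d$ there are thus $2^{O(d)}\mathrm{poly}(s)$ terms, each of length $(d+1)\mathrm{poly}(s)$. Both bounds are polynomial.

Let $f_1,\dots,f_z$ be the atoms of the proof lines. If line $i$ is a clause, then (1), applied along its disjunction tree, shows that $1-f_i$ is congruent to the clause axiom. Hence $1-f_i\equiv0$. If line $i$ follows by a rule from lines $j_1,\dots,j_c$, then soundness of the rule, Fact 2.1, Lemma 3.2 and (1) give
$$f_{j_1}\cdots f_{j_c}(1-f_i)\equiv0.$$

Consider the atoms $\Pi_i=f_1\cdots f_i$. For $j<i$, one commutation and one use of idempotence give $\Pi_{i-1}\equiv\Pi_{i-1}f_j$. It follows that $\Pi_{i-1}(1-f_i)\equiv0$ for every $i$. The last line is $0$, so $\Pi_z=0$ and
$$1=\sum_{i=1}^z\Pi_{i-1}(1-f_i)\equiv0.$$
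The number of terms and their lengths remain polynomial. ∎

## 4 Frege almost polynomially simulates non-commutative IPS over the rationals

### 4.1 Circuit refutations

Let $\Gamma$ be a commutative arithmetic circuit of fan-in two with inputs $\bar x$. Assume it contains the natural balanced formula for each axiom $q_j$. Introduce a variable $[g]$ for each gate $g$. The *gate equations* express each $[g]$ as its label, or as the sum or product of the variables of its children.

A *derivation* obtains polynomial equations by taking linear combinations and multiplying by variables, with all lines of degree at most three. These lines lie in a space of dimension $\mathrm{poly}(|\Gamma|)$. So every derivable equation has a derivation with polynomially many lines.

**Definition 4.1.** The circuit $\Gamma$ is a *circuit refutation* of $\phi$ if $1=0$ is derivable from its gate equations and the equations $[q_j]=0$.

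A nested circuit in the letters $\bar x,a,b$ becomes a commutative circuit when we set $a=b=1$. By its gate equations we mean those of this commutative circuit.

The next three lemmas are proved in Sections 4.2–4.4. They will also be used for EF.

**Lemma 4.2 (Identities).** *If a gate $g$ of a nested circuit in $\bar x,a,b$ computes the zero non-commutative polynomial, then $[g]=0$ is derivable from the gate equations.*

**Lemma 4.3 (Booleanization).** *Suppose $\phi$ has a circuit refutation over $\mathbb Z_p$ with $t$ gates.*

1. *Then $\phi$ has an EF refutation of size $\mathrm{poly}(t,\log p)$. Over any fixed finite field the bound is $\mathrm{poly}(t)$.*
2. *If the depth, $\log t$ and $\log\log p$ are all less than $\ell$, then $\phi$ has a Frege refutation of size $2^{O(\ell\log^*\ell)}$.*

The *height* of an integer polynomial is the logarithm of the largest absolute value of a coefficient.

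**Lemma 4.4 (Constants).** *Consider integer polynomials in $N$ variables, of degree at most $D$ and height at most $h$, where $N,D,h\ge2$. If they have a common zero in $\mathbb Q^N$, then they have one in $\mathbb Z_p^N$ for a prime $p$ with $\log p\le\mathrm{poly}(N,\log D,\log h)$.*

**Corollary 4.5.** *Suppose a circuit of size $s$ over $\mathbb Q$ computes a certificate. By changing only its constants, one obtains a certificate over $\mathbb Z_p$ for some prime $p$ with $\log p\le\mathrm{poly}(s)$.*

*Proof.* Replace the constants by commuting unknowns. Each coefficient of $F(\bar x,\bar0)$ and of $F(\bar x,\bar q)-1$ is an integer polynomial in these unknowns, of degree and height $2^{\mathrm{poly}(s)}$. Apply Lemma 4.4. ∎

*Proof of Theorem 1.2(2).* By Corollary 4.5 we may work over $\mathbb Z_p$ with $\log p\le\mathrm{poly}(s)$. By the balancing lemma of [LTW18], we may assume that the formula $F$ has polynomial size and depth $O(\log s)$.

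Let $\Phi$ be either of the zero formulas $F(\bar x,\bar0)$ and $F(\bar x,\bar q)-1$. Write $\Phi_v$ for the subformula at a node $v$. Define $R_v$ and $T_v:=\Phi_vR_v$ from the root downward:

- at the root, $R_v=1$;
- if $v=u+w$, then $R_u=R_w=R_v$;
- if $v=u\cdot w$, then $R_w=R_v$ and $R_u=T_w$.

Let $\Gamma$ contain the axioms, both formulas, and all these products. It has polynomial size and depth $O(\log s)$. Its gate equations derive
$$T_v=T_u+T_w\ \text{ at sums},\qquad T_v=T_u\ \text{ at products},\qquad T_v=x_iR_v\ \text{or}\ \alpha R_v\ \text{ at leaves}.$$

These equations also hold non-commutatively. Listed in a right-to-left traversal of $\Phi$, they define a nested circuit without brackets that computes $\Phi$. Lemma 4.2 therefore derives $[\Phi]=0$ for both choices of $\Phi$.

The equations $[q_j]=0$ derive, node by node, that $F(\bar x,\bar0)$ and $F(\bar x,\bar q)$ have the same value. Thus $\Gamma$ is a circuit refutation. Apply Lemma 4.3(2) with $\ell=O(\log s)$. ∎

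### 4.2 Nested circuit identities have short derivations

*Proof of Lemma 4.2.* Let $e_1,e_2,\dots$ be the gates whose polynomials are not in the span of the earlier gates. They are linearly independent. By unique decomposition, so are the polynomials $1$, $x_ie_j$ and $a\,e_j\,b\,e_l$.

We show by induction that every gate $g$ has expansions
$$g=\sum_j\lambda_je_j,\tag{2}$$
$$g=c+\sum_{i,j}\alpha_{ij}x_ie_j+\sum_{j,l}\beta_{jl}\,a\,e_j\,b\,e_l,\tag{3}$$
and that both are derivable as equations between gate variables, with $a=b=1$. By independence, both expansions are unique.

For the gate $1$, equation (3) is immediate. For a product gate, it follows by substituting (2) for the inputs. For a linear combination, it follows from (3) for the inputs.

If $g$ is one of the $e_j$, then (2) is trivial. Otherwise (2) involves only earlier gates $e_j$. By uniqueness, the right side of (3) for $g$ is the $\lambda$-combination of the right sides of (3) for those $e_j$. So (2) is a linear combination of equations already derived.

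If $g$ computes zero, then (2) reads $[g]=0$. ∎

### 4.3 Evaluating circuits inside Frege

*Proof of Lemma 4.3.* Suppose first that we have formulas for the bits of all gate values, together with proofs of the gate equations modulo $p$. The equations $[q_j]=0$ follow from the clauses by induction along the formulas $q_j$.

Translate a derivation line into the assertion that $p$ divides its value, with coefficients lifted to integers. A line has degree at most three and polynomially many monomials. By the arithmetic facts of Section 2.1, each inference is a substitution instance of a Frege proof of size $\mathrm{poly}(t,\log p)$.

For part 1, define the bits gate by gate using extension variables. Over a fixed finite field, use its addition and multiplication tables in place of integer arithmetic.

For part 2, we construct the formulas by Jung's recursion. Consider any circuit of depth at most $\ell$ modulo a prime $p<2^{2^\ell}$, with inputs given as residues in binary. Let $\Delta(\ell)$ bound the depth of the formulas we construct. For $\ell\le12$, use tables.

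For larger $\ell$, lift the inputs and constants to $[0,p)$. Over the integers, a gate of depth $j$ has value less than $2^{2^{\ell+j}}\le2^B$, where $B=4^\ell$. The first $B$ primes have product $M>2^B$. Each of these primes $\pi$ is less than $B^2\le2^{2^{\ell'}}$, where $\ell'=\lceil\log_2 4\ell\rceil\le\ell/2$.

For each $\pi$, reduce the inputs and constants modulo $\pi$ and cut the circuit into $\lceil\ell/\ell'\rceil$ layers of depth at most $\ell'$. Apply the recursion to these layers in succession. This gives values $r_{v,\pi}$ and proofs of their gate equations. Define
$$Z_v=\Big(\sum_\pi c_\pi r_{v,\pi}\Big)\bmod M,$$
where the $c_\pi$ are the Chinese remainder coefficients. The value assigned to $v$ is $Z_v\bmod p$.

Frege proves in size $\mathrm{poly}(B)$ that this reconstruction recovers any integer $0\le Z<M$ from its residues. It needs only the ring laws and the numerical facts $\sum c_\pi\equiv1$ and $\pi c_\pi\equiv0\pmod M$.

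We now prove in Frege, gate by gate, that $Z_v$ obeys the size bound above and has residues $r_{v,\pi}$. At an input or constant, reconstruction returns its lift. At a gate $v=u\circ w$, the integer $Z_u\circ Z_w$ obeys the bound. By the gate equations modulo $\pi$, its residues are the $r_{v,\pi}$. Hence it equals $Z_v$. This also proves the gate equation modulo $p$.

The depth satisfies $\Delta(\ell)\le O(\ell)+\lceil\ell/\ell'\rceil\Delta(\ell')$, so
$$\frac{\Delta(\ell)}{\ell}\le O(1)+\Big(1+\frac{\ell'}{\ell}\Big)\frac{\Delta(\ell')}{\ell'}.$$
There are $O(\log^*\ell)$ levels, and the ratios $\ell'/\ell$ have bounded sum. Thus $\Delta(\ell)=O(\ell\log^*\ell)$.

Finally, the recursion visits $2^{O(\ell+\ell'+\cdots)}=2^{O(\ell)}$ sequences of primes. For each sequence and each gate we use $2^{O(\ell)}$ arithmetic proofs of size $2^{O(\ell)}$. The formulas substituted into them have depth $O(\Delta(\ell))$. The total size is $2^{O(\ell\log^*\ell)}$. ∎

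### 4.4 Replacing rational constants

We use the following published results. Components are taken over $\overline{\mathbb Q}$, and heights of algebraic numbers are absolute logarithmic Weil heights.

**(a) Bézout inequalities** [KPS01]. For a system as in Lemma 4.4, the components have total degree at most $D^N$. The union of the Galois conjugates of a component has a primitive integer Chow form of height at most $h(ND)^{O(N)}$. Isolated solutions obey the same height bound.

**(b) Hilbert functions** [Cha89; CP99, Corollaire 3]. Let $H_X(\nu)$ be the dimension of the space of polynomials of degree at most $\nu$ restricted to $X$. If $X$ is irreducible of dimension $e$, then
$$H_X(\nu)\le\deg X\binom{\nu+e}{e}.$$
If $X$ is a union of $e$-dimensional components of a system of degree at most $D$, and $\nu>\mu:=(N-e)(D-1)$, then
$$H_X(\nu)\ge\deg X\binom{\nu+e-\mu}{e}.$$

**(c) Irreducibility modulo primes** [Kal95]. An absolutely irreducible integer polynomial of degree $d$ and height $h$ in $M$ variables remains absolutely irreducible modulo every prime not dividing a certain positive integer. The logarithm of that integer is at most $(h+1)(dM)^{O(1)}$.

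**(d) Points over finite fields** [CM06, Corollary 7.4]. An absolutely irreducible affine variety over $\mathbb Z_p$ of dimension $e>0$ and degree $\delta$ has a $\mathbb Z_p$-point if $p>\max\{2(e+1)\delta^2,\,2\delta^4\}$.

*Proof of Lemma 4.4.* Fix a rational solution $\rho$. We add equations satisfied by $\rho$ until some component through $\rho$ is defined over $\mathbb Q$.

**Claim.** *Let $W$ be a component through $\rho$ that is not defined over $\mathbb Q$. Some integer polynomial of degree at most $\nu=2N^2D$ and height at most $h(ND)^{O(N)}$ vanishes at $\rho$ but not on all of $W$.*

*Proof of claim.* Let $W$ have dimension $e$ and degree $\delta$. Then $0<e<N$. Let $W'\ne W$ be a conjugate of $W$. We have
$$\binom{\nu+e-\mu}{e}\Big/\binom{\nu+e}{e}\ge1-\frac{e\mu}{\nu}>\frac12.$$
Since $W\cup W'$ has degree $2\delta$, (b) gives $H_{W\cup W'}(\nu)>H_{W'}(\nu)$. So some polynomial of degree at most $\nu$ vanishes on $W'$ but not on $W$.

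Let $I$ be the space of polynomials of degree at most $\nu$ vanishing on $W$, and let $J$ be the sum of its conjugates. Every conjugate of $W$ contains $\rho$, so all of $J$ vanishes at $\rho$. By the preceding paragraph, not all of $J$ vanishes on $W$. It therefore suffices to find an integer basis of $J$ of small height.

Take any polynomial $g\notin I$ of degree at most $\nu$. In the projective closure of $W$, let $Z$ consist of the points at infinity, the zeros of $g$, and the points on other components. It has dimension less than $e$ and total degree $(ND)^{O(N)}$.

Choose $e$ hyperplanes in succession, each containing no component of the current intersection with $Z$. Their coefficients can be integers of magnitude $(ND)^{O(N)}$, since each has to avoid only that many chosen points. Their common intersection misses $Z$ and meets the closure of $W$. The latter intersection is projective and avoids infinity, so it is finite.

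Its points are isolated solutions of the system with the hyperplanes added. By (a) they have height at most $\eta=h(ND)^{O(N)}$, and $g$ is non-zero at them.

It follows that $I$ is defined by vanishing at the points of $W$ of height at most $\eta$. These are linear conditions in a space of dimension $K\le(\nu+1)^N$. Cramer's rule gives a basis of $I$ of height $\eta K^{O(1)}$. At most $K$ conjugates of these vectors span $J$, so the reduced echelon basis of $J$ also has height $\eta K^{O(1)}$. That basis is rational, because $J$ is Galois invariant. Clearing denominators proves the claim. □

If no component through $\rho$ is defined over $\mathbb Q$, add the polynomial of the claim for each of them. This lowers the local dimension at $\rho$. In local dimension zero the only such component is $\{\rho\}$. So after at most $N$ rounds, some component $W$ through $\rho$ is defined over $\mathbb Q$.

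The final equations have degree at most $D^*=(2N^2)^ND$ and height at most $h(ND^*)^{O(N^2)}$. Call a number *moderate* if its logarithm is $\mathrm{poly}(N,\log D,\log h)$. By (a), the degree $\delta$ of $W$ and the height of its Chow form $C$ are moderate.

If $W=\{\rho\}$, reduce $\rho$ modulo a moderate prime that divides no denominator.

Otherwise, $C$ is absolutely irreducible. It also remains non-zero when its first hyperplane is set to the hyperplane at infinity. By (c), both properties survive modulo all primes outside a set of moderate cardinality. Choose a moderate prime $p>2(N+1)\delta^4$ outside this set.

Chow forms commute with specialization. Thus $C\bmod p$ is the Chow form of the fiber at $p$ of the closure of $W$ in $\mathbb P^N_{\mathbb Z}$. This fiber is absolutely irreducible, has degree $\delta$, and is not contained in the hyperplane at infinity. By (d), its affine part has a $\mathbb Z_p$-point. That point satisfies the original equations modulo $p$. ∎

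## 5 Nested rank characterizes Extended Frege

This section proves Theorem 1.5.

### 5.1 Rank and circuit size

**Lemma 5.1.** *A polynomial with a nested circuit of size $t$ has nested rank at most $t^2$. A well nested polynomial in $M$ letters of nested rank $r\ge1$ has a nested circuit of size $O(Mr^3)$.*

*Proof.* Expanding the linear gates, write the gates of the circuit as
$$g_i=c_i+\sum_{\sigma,l}\alpha_{i\sigma l}\,\sigma g_l+\sum_{o,j,l}\beta_{iojl}\,o\,g_j\,b\,g_l.\tag{4}$$
Define $t\times t$ matrices $\mu(v)$ for well nested words by
$$\mu(\sigma)_{il}=\alpha_{i\sigma l},\qquad \mu(o\,v\,b)_{il}=\sum_j\beta_{iojl}\,(\mu(v)c)_j,$$
extended multiplicatively. By unique decomposition, the coefficient of $v$ in $g_i$ is $(\mu(v)c)_i$.

Fix a column $(u,w)$. If $uw$ is not well nested, the column is zero. Otherwise, induction on the brackets enclosing $v$ shows that $\mu(uvw)$ is a linear function of $\mu(v)$. The rank is therefore at most $t^2$.

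Conversely, regard each column of the matrix of $F$ as a well nested polynomial. The columns span an $r$-dimensional space $V$ containing $F$. Write $g\in V$ as
$$g=c+\sum_\sigma\sigma g_\sigma+\sum_{o,v,v'}T_o(v,v')\,o\,v\,b\,v'.$$
Suppose $g$ is the column $(u,w)$. Then $g_\sigma$ is the column $(u\sigma,w)$. The two kinds of slices of $T_o$ are the columns $(uo,\,bv'w)$ and $(uovb,\,w)$.

By linearity, these polynomials belong to $V$ for every $g\in V$. They all have smaller degree than $g$. Hence $g_\sigma\in V'$ and $T_o\in V'\otimes V'$, where $V'$ is the subspace of $V$ of degree less than $\deg g$.

Choose a basis of $V$ compatible with the filtration by degree. Each basis element then has an expression (4) in terms of earlier ones, which gives the circuit. ∎

### 5.2 Bracketed certificates polynomially simulate Extended Frege

An EF refutation of $\phi$ gives a Frege refutation, of polynomial size, of a CNF $\psi$. This CNF consists of $\phi$ and the clauses for definitions $z_i\leftrightarrow\lambda_i\wedge\lambda_i'$, where $\lambda_i,\lambda_i'$ are literals in earlier variables. Proposition 3.1 gives
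$$1=\sum_tA_tR_tB_t,\tag{5}$$
where the $R_t$ are axioms of $\psi$.

Recursively substitute $\varepsilon_i=a\,G_i\,b$ for $z_i$, where $G_i=\lambda_i\lambda_i'$. In this product, a variable with image $\xi$ contributes $\xi$, and its negation contributes $1-\xi$.

We build a nested circuit in stages. Say that $P$ has *cost* $c$ if, for any gate $h$, we can compute $Ph$ by adding $c$ gates. Costs add under sums and products, up to an additive constant. Neutral letters have cost one. So do $agb$ and $y_agb$, once $g$ is a gate. Adding gates for $G_1,G_2,\dots$ in order therefore gives each $\varepsilon_i$ cost one.

A *witness* for $R$ is a well nested polynomial, with exactly one permitted placeholder in each monomial, that becomes $R$ when the axioms are substituted.

**Claim.** *After adding $O(1)$ gates per axiom, the image of every axiom of $\psi$ has a witness of cost $O(1)$.*

*Proof of claim.* For an axiom of $\phi$, use its placeholder. The image $R$ of any other axiom has constant cost.

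Suppose $K$ is a witness for such an $R$, and add gates for $K$ and $R$. Then
$$aKb+y_aRb+Ry_b\tag{6}$$
is another witness, because $aRb+(1-a)Rb+R(1-b)=R$. Its cost is bounded by an absolute constant, independent of the cost of $K$.

Now treat $z_1,z_2,\dots$ in order. The polynomial $D_i=G_i-\varepsilon_i$ has the witness $y_aG_ib+G_iy_b$. For the image $\xi$ of an earlier variable,
$$[\varepsilon_i,\xi]=\lambda_i[\lambda_i',\xi]+[\lambda_i,\xi]\lambda_i'-[D_i,\xi].$$

The Boolean axiom and the defining clauses of $z_i$ vanish on $0$-$1$ inputs when $z_i$ is replaced by $\lambda_i\lambda_i'$. By Fact 2.1, their images are two-sided combinations, of constant size, of $D_i$ and images of earlier axioms.

In each case we obtain a witness from a constant number of earlier ones. Applying (6) restores the absolute bound on its cost. □

In the image of (5), replace each $R_t$ by its witness. The images of $A_t,B_t$ have polynomial cost, by successive matrix-vector multiplication. The result is a bracketed certificate with a nested circuit of polynomial size. By Lemma 5.1, its nested rank is polynomial. This direction holds over every field.

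### 5.3 Extended Frege polynomially simulates bracketed certificates

Let $F$ be a bracketed certificate of nested rank at most $r$. Take the circuit of Lemma 5.1. Split each gate into its parts with zero and with one placeholder, and discard the rest.

The parts without placeholders form a nested circuit $g_1,\dots,g_t$. After adding intermediate gates, each part $f$ with one placeholder is either a linear combination of earlier such parts, or has a form in the first column of the table below. There $f'$ denotes an earlier part with one placeholder.

Over $\mathbb Q$, apply Corollary 4.5 to this circuit, which preserves its shape. By Lemma 4.3(1), it now suffices to find a circuit refutation of polynomial size.

Substituting the axioms may leave one bracket unmatched, so Lemma 4.2 does not apply directly. However, the substitution turns $f$ into
$$P_f+\sum_{l=1}^tL_{f,l}\,b\,g_l.$$
Here $P_f$ and $L_{f,l}$ are defined linearly at linear gates, and otherwise by the following table, in which $\delta$ is the Kronecker symbol.

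| $f$ | $P_f$ | $L_{f,l}$ |
|---|---|---|
| $x_if'$ | $x_iP_{f'}$ | $x_iL_{f',l}$ |
| $a\,g_i\,b\,f'$ | $a\,g_i\,b\,P_{f'}$ | $a\,g_i\,b\,L_{f',l}$ |
| $a\,f'\,b\,g_i$ | $a\,P_{f'}\,b\,g_i$ | $\delta_{il}\sum_ja\,L_{f',j}\,b\,g_j$ |
| $y_jg_i$ | $q_jg_i$ | $0$ |
| $y_a\,g_j\,b\,g_i$ | $-a\,g_j\,b\,g_i$ | $\delta_{il}\,g_j$ |
| $y_bg_i$ | $g_i$ | $-\delta_{il}$ |

Each row follows by substitution. The table defines a nested circuit of polynomial size in $\bar x,a,b$, with $q_jg_i$ computed by successive left multiplications.

For the output we have $P_F+\sum_lL_{F,l}\,b\,g_l=1$. Words in $P_F$ have equally many letters $a$ and $b$, while words in the sum have one extra $b$. Consequently
$$P_F-1=0\qquad\text{and}\qquad\sum_la\,L_{F,l}\,b\,g_l=0.$$
Add nested gates for these two polynomials. Lemma 4.2 then derives
$$[P_F]+\sum_l[L_{F,l}][g_l]=1.$$

On the other hand, we derive by induction on $f$ that
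$$[P_f]+\sum_l[L_{f,l}][g_l]=0.$$
Linear gates are immediate. In the first three rows, multiply the equation for $f'$ by $x_i$ or $[g_i]$. In the fourth, derive $[q_jg_i]=[q_j][g_i]$ by induction on the formula $q_j$, and use $[q_j]=0$. In the last two rows the summands cancel. All lines have degree at most three.

Taking $f=F$ yields $1=0$. This completes the proof of Theorem 1.5. ∎

## 6 Non-commutative circuit IPS polynomially simulates IPS

The idea is to replace the variables by polynomials that commute identically and agree with the variables modulo the axioms.

*Proof of Theorem 1.6.* A non-commutative certificate becomes an IPS refutation when we let the variables commute and set the commutator placeholders to zero.

For the other direction, let $C(\bar x,\bar y)$ be an IPS refutation, and fix an order for the inputs of each product gate. Let $\kappa=|\mathbb F|$, and let $\beta_1,\dots,\beta_n$ be a basis of an extension field $\mathbb K$ of degree $n$. In $\mathbb K\langle\bar x\rangle$ put
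$$\ell_j=\sum_i\beta_i^{\kappa^j}x_i,\qquad t_j=\ell_0^{\,\kappa^j}\qquad(0\le j<n).$$
The Moore matrix $(\beta_i^{\kappa^j})$ is invertible, so $x_i=\sum_jc_{ij}\ell_j$ for some $c_{ij}\in\mathbb K$. Define $X_i=\sum_jc_{ij}t_j$. The $X_i$ have circuits of polynomial size, by repeated powering. They commute because they all lie in $\mathbb K[\ell_0]$.

The polynomial $\ell_j^\kappa-\ell_{j+1}$ has constant degree and vanishes on $0$-$1$ points. Fact 2.1 gives a circuit $S_j$ of polynomial size with $S_j(\bar x,\bar0)=0$ and $S_j(\bar x,\bar q)=\ell_j^\kappa-\ell_{j+1}$. Set
$$R_0=0,\qquad R_{j+1}=(\ell_j+R_j)^\kappa-\ell_j^\kappa+S_j.$$
By induction, $R_j$ vanishes at $\bar y=\bar0$ and equals $t_j-\ell_j$ at $\bar y=\bar q$. Thus $G_i=\sum_jc_{ij}R_j$ takes the values $0$ and $X_i-x_i$ under these two substitutions. Likewise,
$$H_j=y_j+q_j(\bar x+\bar G)-q_j(\bar x)$$
takes the values $0$ and $q_j(\bar X)$.

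The two IPS identities for $C$ hold in the commutative algebra $\mathbb K[\ell_0]$. So $C(\bar X,\bar H)$ is a non-commutative certificate over $\mathbb K$.

Finally, expand every gate in an $\mathbb F$-basis of $\mathbb K$ that contains $1$. This costs a factor $O(n^3)$. The axioms have coefficients in $\mathbb F$, so the coordinate of $1$ is a certificate over $\mathbb F$. ∎

## 7 Conclusions

Over a fixed finite field, one notion of certificate describes three proof systems. Degree at rank two (three over the two smallest fields) measures Frege size. Nested rank measures EF size. Circuit size measures IPS size. Exponential lower bounds for non-commutative circuits have recently appeared [NC26], although the certificates of Section 6 have exponential degree. We prove no lower bound on certificates here.

Over $\mathbb Q$ our characterization of EF is polynomial, but the Frege simulation falls short of polynomial by a factor $\log^*s$ in the exponent. This loss arises only in Lemma 4.3(2), from Jung's bound for evaluating arithmetic formulas by Boolean ones. Whether Frege polynomially simulates non-commutative formula IPS over $\mathbb Q$ remains open.
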